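\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PR}{\mathrm P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\EE}{\mathbb E}
\newcommand{\mm}{\tilde m}
\newcommand{\dd}{d_\Omega}
\newcommand{\Lp}{\Lambda^{\mathrm{prox}}}
\newcommand{\bip}{T^1M_{\mathrm{bip}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fait}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{obs}[prop]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
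\numberwithin{equation}{section}

\title{Measures of maximal entropy on arbitrary convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=\Omega/\Gamma$ be a convex projective manifold of dimension $d$, with no assumption of compactness, rank or irreducibility. The critical exponent of $\Gamma$ bounds the entropy of the geodesic flow. We prove that, up to parallelism, at most $2^{d+1}-2$ ergodic probability measures achieve this bound, and that this number is optimal. If $M$ is rank-one and non-elementary, or if $\Gamma$ is strongly irreducible and $M$ has a biproximal closed geodesic, or if $\Gamma$ is Zariski-dense, then at most one measure achieves the bound, and it is mixing. This extends a theorem of Blayac, which requires both rank one and convex cocompactness.
\end{abstract}

\tableofcontents

\section{Introduction}

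The geodesic flow of a closed negatively curved manifold has exactly one probability measure of maximal entropy, found by Bowen and Margulis. Each of the two assumptions can be relaxed. Knieper \cite{Kni} allowed non-positive curvature, provided that the manifold has rank one. Otal and Peign\'e \cite{OP} dropped compactness in pinched negative curvature. There the supremum of the entropies is the critical exponent, and it is attained, by a single measure, precisely when the Bowen--Margulis measure is finite. See \cite{FSV,LL} for recent work on non-compact manifolds.

The same questions arise for a \emph{convex projective manifold} $M=\Omega/\Gamma$. Here $\Omega$ is a properly convex open subset of $\PR(V)$, with $V=\R^{d+1}$ and $d\geq1$, and $\Gamma$ is a discrete subgroup of the group $\Aut(\Omega)$ of projective transformations preserving $\Omega$. We allow torsion. The geodesic flow $(\phi_t)_t$ on $T^1M=T^1\Omega/\Gamma$ follows projective lines at unit speed for the Hilbert metric $\dd$. Benoist \cite{CD1} showed that it is Anosov when $M$ is compact and $\Omega$ is strictly convex. Bray \cite{Bray} constructed an ergodic measure of maximal entropy on the non-strictly convex Benoist $3$-manifolds.

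The closest earlier result is due to Blayac \cite[Th.\,1.3]{Bla}. It says that if $M$ is rank-one and non-elementary, and if $\Gamma$ is convex cocompact in the sense of Danciger--Gu\'eritaud--Kassel \cite{DGK}, then the flow over the convex core has a unique measure of maximal entropy, which is mixing. For non-compact rank-one manifolds, \cite{Bla} and Blayac--Zhu \cite{BZ} prove mixing and equidistribution results when the Bowen--Margulis measure is finite. In this paper we study measures of maximal entropy without assuming either convex cocompactness or rank one.

\subsection{Arbitrary convex projective manifolds}

Fix $o\in\Omega$ and write $|\gamma|=\dd(o,\gamma o)$. The critical exponent
\[\delta=\delta_\Gamma=\limsup_{r\to\infty}\frac1r\log\#\{\gamma\in\Gamma:|\gamma|\leq r\}\]
is finite \cite[\S2]{Bla}. The group $\Gamma$ is \emph{naively convex cocompact} if it acts cocompactly on some non-empty closed convex subset of $\Omega$. This is weaker than convex cocompactness.

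\begin{defi}
A flow-invariant probability measure on $T^1M$ has \emph{full entropy} if its entropy is $\delta_\Gamma$. Two flow-invariant probability measures are \emph{parallel} if they are the marginals of a flow-invariant probability measure on $(T^1\Omega\times T^1\Omega)/\Gamma$ for which almost every pair of geodesics stays at bounded distance.
\end{defi}

\begin{thm}\label{thm:general}
Let $\Omega\subset\PR(\R^{d+1})$ be a properly convex open set and $\Gamma\subset\Aut(\Omega)$ any discrete subgroup.
\begin{enumerate}[label=(\arabic*)]
\item Every flow-invariant probability measure on $T^1M$ has entropy at most $\delta_\Gamma$. If $\Gamma$ is infinite and naively convex cocompact, then some measure has full entropy.
\item A family of pairwise non-parallel ergodic measures of full entropy has at most $2^{d+1}-2$ elements.
\end{enumerate}
\end{thm}

\begin{ex}
Let $\Omega$ be the standard simplex, and $\Gamma$ the group of diagonal matrices whose entries are powers of $2$. Then $\delta_\Gamma=0$, and every geodesic joining two complementary open faces is closed in $M$. The measures carried by two such geodesics are parallel exactly when the ordered pairs of faces agree. So the bound $2^{d+1}-2$ is attained. For $d\geq2$ there are uncountably many such measures, so parallelism cannot be omitted.
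\end{ex}

\subsection{Uniqueness and mixing}

A point of $\partial\Omega$ is \emph{smooth} if it has a single supporting hyperplane, and \emph{strongly extremal} if it lies on no non-trivial segment of $\partial\Omega$. Following Islam \cite{Isl}, $M$ is \emph{rank-one} if some closed geodesic lifts to a line with smooth and strongly extremal endpoints. It is then \emph{non-elementary} if $\Gamma$ is not virtually cyclic. Let $\Lp$ be the closure of the set of attracting fixed points of proximal elements of $\Gamma$. Let $\bip$ be the set of vectors whose lifts have both endpoints in $\Lp$. We consider three assumptions.
\begin{enumerate}[label=(\alph*)]
\item $M$ is rank-one and non-elementary.
\item $\Gamma$ is strongly irreducible and $\bip\neq\emptyset$.
\item $\Gamma$ is Zariski-dense in $\mathrm{PGL}(V)$.
\end{enumerate}

\begin{thm}\label{thm:unique}
Let $\Omega\subset\PR(V)$ be a properly convex open set and $\Gamma\subset\Aut(\Omega)$ a discrete subgroup.
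\begin{enumerate}[label=(\arabic*)]
\item Assume (a), (b) or (c). Then $T^1M$ carries at most one measure of full entropy. If it exists, then it is mixing, its support is $\bip$, and it is proportional to the Sullivan measure of every $\delta_\Gamma$-conformal density.
\item Assume (a) or (b). Then $\delta_\Gamma$ is the supremum of the entropies of flow-invariant probability measures. It is attained if and only if the Sullivan measure of some $\delta_\Gamma$-conformal density is finite.
\end{enumerate}
\end{thm}

The two theorems give the following, which contains \cite[Th.\,1.3]{Bla}.

\begin{cor}
If $\Gamma$ is naively convex cocompact and satisfies (a), (b) or (c), then the geodesic flow on $T^1M$ has a unique measure of maximal entropy, and this measure is mixing.
\end{cor}

Strong irreducibility alone does not give uniqueness, even when $M$ is compact.

\begin{ex}
Let $\Omega$ be the projectivised cone of positive definite $3\times3$ matrices, and $\Gamma$ a cocompact lattice of $G=\mathrm{SL}_3(\R)$. The distance $\dd(I,gg^{\mathsf T})$ is the logarithm of the ratio of the extreme singular values of $g$, so the formula for the Haar measure gives $\delta_\Gamma=2$. The vectors whose endpoints have ranks $(1,2)$ form one $G$-orbit, and those with ranks $(2,1)$ form another. On each orbit the flow is a diagonal flow which expands two root directions at rate $1$. The two Haar measures therefore have full entropy, and they are not parallel.
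\end{ex}

Two points are left open. We do not determine all the groups for which uniqueness fails. Moreover, outside (a), (b) and the naively convex cocompact case, we do not claim that $\delta_\Gamma$ is the supremum of the entropies.

\subsection{The strategy of the proof}

The proof in \cite{Bla} starts from a conformal density and needs rank one to establish ergodicity. We start instead from a measure of full entropy, and show that it has a product structure (Proposition~\ref{prop:product}). The steps are the following.
\begin{enumerate}
\item Along almost every geodesic, $V$ splits into the span of the forward face, on which the flow is isometric, and a complement determined by the past. This replaces hyperbolicity.
\item Cut orbits at random times into blocks of length comparable to $N$. The choice of the cut adds $\log N$ to the entropy of a block.
\item Multiply independent blocks in $\Gamma$. If the product structure failed, then the product would reveal much of the position of the cuts. Too much of the extra entropy would survive, and $\Gamma$ would grow faster than $\delta_\Gamma$ allows.
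\end{enumerate}

The last step is inspired by the growth gap argument of Dal'bo--Otal--Peign\'e \cite{DOP} and by Guivarc'h's inequality between entropy, drift and growth \cite{Gui}. Sorting measures by transversality is analogous to the use of homoclinic classes in \cite{BCS}, and we count the classes with the exterior algebra method of Lov\'asz \cite{Lov}. In case (c) we borrow Zimmer's idea \cite{Zim} of producing too many automorphisms of a boundary face. The comparison with conformal densities adapts the counting argument of \cite{Kni,Bla}, and mixing is obtained by Babillot's method \cite{Bab}, as in \cite{Bla}.

\paragraph{Organisation of the paper}
Section~\ref{sec:reminders} contains the results that we quote. Sections~\ref{sec:regular}, \ref{sec:blocks} and \ref{sec:product} carry out the three steps above. In Section~\ref{sec:unique} we prove uniqueness and mixing. In Section~\ref{sec:existence} we construct measures of large entropy and complete the proofs.

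\section{Reminders}\label{sec:reminders}

\subsection{Cones, norms and the geodesic flow}

Let $\Cc\subset V$ be one of the two open convex cones above $\Omega$. We lift $\Gamma$ to matrices of determinant $\pm1$ that preserve $\Cc$. We write $w\leq w'$ if $w'-w\in\overline\Cc$. A linear form is \emph{non-negative} if it is so on $\overline\Cc$, and an endomorphism is \emph{non-negative} if it maps $\overline\Cc$ into itself. Each $p\in\Cc$ defines a norm on $V$, and these norms give the Hilbert metric:
\[\|w\|_p=\min\{a\geq0:-ap\leq w\leq ap\},\qquad \dd(p,q)=\tfrac12\log(\|p\|_q\|q\|_p).\]

Let $v\in T^1\Omega$, with footpoint $\pi v$ and endpoints $\phi_{\pm\infty}v$. We represent $v$ by a pair $(\eta,\xi)$ of lifts of $\phi_{-\infty}v$ and $\phi_\infty v$ to $\overline\Cc$ such that $\xi+\eta$ lifts $\pi v$. This pair is unique up to a common positive factor. The vector $p_t=\xi+e^{-2t}\eta$ lifts $\pi\phi_tv$. We set $\|\cdot\|_{v,t}=\|\cdot\|_{p_t}$, so that
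\begin{equation}\label{eq:monotone}
\|w\|_{v,s}\leq\|w\|_{v,t}\leq e^{2(t-s)}\|w\|_{v,s}\qquad(s\leq t).
\end{equation}
Let $F_\pm(v)$ be the open face of $\overline\Omega$ containing $\phi_{\pm\infty}v$. Two non-zero vectors of $\overline\Cc$ lie above the same open face exactly when each is bounded by a multiple of the other. The formula for $p_t$ thus gives
\begin{equation}\label{eq:faces}
F_\pm(v)=F_\pm(v')\iff\sup_{t\geq0}\dd(\pi\phi_{\pm t}v,\pi\phi_{\pm t}v')<\infty.
\end{equation}
We give $T^1\Omega$ the metric $\max_{0\leq t\leq1}\dd(\pi\phi_tv,\pi\phi_tv')$.

\begin{fait}[Crampon, see {\cite[Lem.\,2.1]{Bla}}]\label{fact:crampon}
For $v,v'\in T^1\Omega$ and $0\leq t\leq T$,
\[\dd(\pi\phi_tv,\pi\phi_tv')\leq\dd(\pi v,\pi v')+\dd(\pi\phi_Tv,\pi\phi_Tv').\]
\end{fait}

A measure $m$ on $T^1M$ lifts to the $\Gamma$-invariant measure $\mm$ on $T^1\Omega$ given by $\int f\,d\mm=\int\sum_\gamma f\circ\gamma\,dm$. If $m$ is finite, then $\mm$ is finite on compact sets.

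\subsection{Biproximal elements}

We call $g\in\Gamma$ \emph{axial} if $g$ and $g^{-1}$ have attracting fixed points $x_g^+$ and $x_g^-$ in $\PR(V)$, and the line through them meets $\Omega$. We write $\ell(g)$ for the translation length, and we also write $x_g^\pm$ for lifts to $\overline\Cc$.

\begin{fait}[{\cite[\S2 and \S6.6]{Bla}, \cite[\S3 and \S4]{BlaT}}]\label{fact:axial}
If $g$ is axial, then $x_g^+$ and $x_g^-$ are smooth. If $\alpha_g^\pm$ is a non-zero non-negative form vanishing at $x_g^\pm$, then $g^{\pm n}$ converges projectively to $w\mapsto\alpha_g^\mp(w)x_g^\pm$ as $n\to\infty$.

Under (a) or (b), $\Lp$ is the smallest non-empty closed $\Gamma$-invariant subset of $\overline\Omega$, and the translation lengths of axial elements generate a dense subgroup of $\R$. Under (a), $\Lp$ has no isolated point, and the pairs $(x_g^+,x_g^-)$ with $g$ axial and $x_g^\pm$ strongly extremal are dense in $\Lp\times\Lp$.
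\end{fait}

\begin{obs}\label{obs:generic}
Assume (a), or that $\Gamma$ is strongly irreducible. Given finitely many non-zero non-negative forms $\varphi_i$ and non-zero vectors $z_j\in\overline\Cc$, there is $\gamma\in\Gamma$ such that all the numbers $\varphi_i(\gamma^{\pm1}z_j)$ are positive.
\end{obs}

\begin{proof}
If $\Gamma$ is strongly irreducible, then each condition $\varphi_i(\gamma^{\pm1}z_j)\neq0$ defines a non-empty Zariski-open subset of the identity component of its Zariski closure. Assume (a). Each $\ker\varphi_i$ contains at most one strongly extremal point. So there is an axial $g$ whose fixed points are strongly extremal and avoid the $z_j$ and the $\ker\varphi_i$. Then $\alpha_g^\pm(z_j)>0$, and a large power of $g$ works.
\end{proof}

\subsection{Conformal densities}

Here a \emph{density} means a non-zero $\delta_\Gamma$-conformal density $(\mu_x)_{x\in\Omega}$ on the horoboundary of $\Omega$. Densities exist when $\Gamma$ is infinite. The horoboundary maps continuously onto $\partial\Omega$, and smooth points have a single preimage. We denote by $\nu$ the image of $\mu_o$ on $\partial\Omega$; it is $\Gamma$-quasi-invariant. Restricting a density to a $\Gamma$-invariant Borel set of positive measure gives a density.

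The \emph{Sullivan measure} $m_\mu$ is the flow-invariant measure on $T^1M$ whose lift reads $e^{2\delta\langle\eta,\xi\rangle_o}d\mu_o(\eta)\,d\mu_o(\xi)\,dt$ in Hopf coordinates, on the pairs joined by a line of $\Omega$. The Gromov product $\langle\eta,\xi\rangle_o$ is at most the distance from $o$ to this line. Let $\mathcal O_R(\gamma)$, respectively $\mathcal O_R^+(\gamma)$, be the set of endpoints of the rays through $B_\Omega(\gamma o,R)$ that start at $o$, respectively in $B_\Omega(o,R)$.

\begin{fait}[{\cite[Prop.\,3.4 and Lem.\,4.2]{Bla}}]\label{fact:shadow}
Assume (a) or (b), and fix a density. Then $m_\mu$ is a non-zero Radon measure. For every large $R$ there is $C>0$ such that for all $\gamma\in\Gamma$,
\[C^{-1}e^{-\delta|\gamma|}\leq\nu(\mathcal O_R(\gamma))\leq\nu(\mathcal O^+_R(\gamma))\leq Ce^{-\delta|\gamma|}.\]
\end{fait}

A quadruple $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)$ in the horoboundary is \emph{admissible} if $\zeta_1$ and $\zeta_2$ are each joined to $\zeta_3$ and to $\zeta_4$ by lines of $\Omega$.

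\begin{fait}[{\cite[\S6.4--6.6]{Bla}}]\label{fact:cross}
There is a continuous cross-ratio $B$ on the open set of admissible quadruples, with the following properties. Suppose that the four points are smooth. Move a vector $v$ tangent to $(\zeta_1,\zeta_3)$ along strong unstable and stable manifolds to $(\zeta_1,\zeta_4)$, $(\zeta_2,\zeta_4)$, $(\zeta_2,\zeta_3)$ and back to $(\zeta_1,\zeta_3)$. The result is $\phi_{B(\zeta_1,\zeta_2,\zeta_3,\zeta_4)}v$. Moreover, if $g$ is axial, then $B(x_g^+,x_g^-,\zeta,g\zeta)=2\ell(g)$ whenever this quadruple is admissible.
\end{fait}

\begin{fait}[Coud\`ene \cite{Cou}]\label{fact:coudene}
A finite invariant measure for a Borel flow on a metric space is mixing if the following holds: every measurable function which, outside a null set, is constant along strong stable and strong unstable manifolds, is almost everywhere constant.
\end{fait}

\subsection{Entropy}

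We write $h(m)$ for the entropy of $\phi_1$ with respect to $m$, and $H$ for the Shannon entropy of a random variable. We use freely the formulas of Kac and Abramov, and the fact that $h(m)$ is the average of the entropies of the ergodic components. Let $G$ and $X$ be random variables with values in $\Gamma$ and in the positive integers. Jensen's inequality gives, for $s>\delta$,
\begin{equation}\label{eq:jensen}
H(G)\leq s\,\EE|G|+\log\sum_{\gamma\in\Gamma}e^{-s|\gamma|},\qquad H(X)\leq1+\log\EE X.
\end{equation}

\section{Regular vectors}\label{sec:regular}

In this section we describe a typical geodesic of an arbitrary invariant probability measure. Until the end of Section~\ref{sec:product}, $\Gamma$ is any discrete subgroup of $\Aut(\Omega)$.

\subsection{A splitting of $V$}

For $v=(\eta,\xi)\in T^1\Omega$, set
\[E(v)=\{w\in V:\sup_t\|w\|_{v,t}<\infty\},\qquad K(v)=\{w\in V:\lim_{t\to-\infty}\|w\|_{v,t}=0\}.\]
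These subspaces are $\Gamma$-equivariant and constant along orbits. We have $\xi\in E(v)$ and $\eta\in K(v)$.

The space $E(v)$ consists of the $w$ with $-a\xi\leq w\leq a\xi$ for some $a$. So it is the span of $F_+(v)$, and it determines this face. The space $K(v)$ is the intersection of the supporting hyperplanes at $\eta$, so it depends only on $F_-(v)$. To see this, write $\|w\|_{v,t}$ as the maximum of $|\varphi(w)|/\varphi(p_t)$ over the non-negative forms with $\varphi(p_0)=1$, and apply Dini's theorem.

\begin{defi}
The vector $v$ is \emph{regular} if $V=E(v)\oplus K(v)$ and the restriction of $\|\cdot\|_{v,t}$ to $E(v)$ does not depend on $t$.
\end{defi}

\begin{lemma}
If $m$ is a $\phi_1$-invariant probability measure on $T^1M$, then $\mm$-almost every vector is regular.
\end{lemma}

\begin{proof}
Choose measurably a pair $(\eta_v,\xi_v)$ above each $v\in T^1M$, and a matrix $Q(v)\in\R_{>0}\Gamma$ sending $(e^{-2}\eta_v,\xi_v)$ to $(\eta_{\phi_1v},\xi_{\phi_1v})$. This defines a linear cocycle over $\phi_1$, for which the $n$-th image of $w$ has norm $\|w\|_{v,n}$. By \eqref{eq:monotone}, Oseledets' theorem applies and the exponents lie in $[0,2]$. Let $E_0(v)$ be the Oseledets space of exponent $0$, and $K_0(v)$ the sum of the others. Then $E(v)\subset E_0(v)$ and $K_0(v)\subset K(v)$.

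The unit balls of $\|\cdot\|_{v,t}$ in $E_0(v)$ decrease with $t$. The logarithm of the ratio of their volumes at times $0$ and $1$ is a bounded non-negative function of $v$. Its Birkhoff averages tend to the sum of the exponents on $E_0$, which is $0$. So this function vanishes almost everywhere, and the balls do not depend on $t$. It follows that $E_0(v)=E(v)$ and $E_0(v)\cap K(v)=0$, whence $K_0(v)=K(v)$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $v$ is regular, then the projection onto $E(v)$ along $K(v)$ is non-negative.
\end{lemma}

\begin{proof}
Let $w=e+w'\geq0$ with $e\in E(v)$ and $w'\in K(v)$. Choose $a>0$ with $e\leq a\xi$. Given $\epsilon>0$, we have $-e\leq w'\leq\epsilon p_t$ for $t$ close to $-\infty$. Hence $0\leq a\xi-e\leq(a+\epsilon)p_t$, and $\|a\xi-e\|_{v,t}\leq a+\epsilon$. By regularity this bound holds for all $t$. Letting $t\to\infty$ and $\epsilon\to0$ gives $a\xi-e\leq a\xi$, that is, $e\geq0$.
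\end{proof}

\subsection{Slopes}

Let $v$ be regular and let $U$ be a complement of $K(v)$. Then $U$ is the graph of a linear map $E(v)\to K(v)$. The \emph{slope} $\slope(U,v)$ is the operator norm of this map for $\|\cdot\|_{v,0}$. Subspaces which are not complements of $K(v)$ are given infinite slope. Clearly $\slope(\gamma U,\gamma v)=\slope(U,v)$. For $t\geq0$, regularity gives
\begin{equation}\label{eq:slope}
\slope(U,\phi_{-t}v)\leq\theta_v(t)\slope(U,v),\quad\text{where }\ \theta_v(t)=\sup_{w\in K(v)\smallsetminus\{0\}}\frac{\|w\|_{v,-t}}{\|w\|_{v,0}}.
\end{equation}
The function $\theta_v$ is non-increasing, at most $1$, and tends to $0$. We fix a metric $\dist$ on each Grassmannian. If $\slope(U,v)$ is small, then so is $\dist(U,E(v))$, uniformly for regular $v$ in a bounded subset of $T^1\Omega$.

The next lemma says that two geodesics which aim at the same subspace stay close.

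\begin{lemma}\label{lem:fellow}
Let $v,v'$ be regular and $t\geq0$. If some subspace $U$ has slope at most $1/2$ at both $\phi_tv$ and $\phi_tv'$, then
\[\dd(\pi\phi_tv,\pi\phi_tv')\leq\dd(\pi v,\pi v')+\log11.\]
\end{lemma}

\begin{proof}
Put $\kappa=e^{\dd(\pi v,\pi v')}$. Scale $v=(\eta,\xi)$ and $v'=(\eta',\xi')$ so that $\kappa^{-1}p_0\leq p_0'\leq\kappa p_0$. Let $w\in U$ be the vector with $w-\xi'\in K(v')$. Then $\|w-\xi'\|_{v',t}\leq1/2$. So $\xi'\leq w+p'_t/2$, which gives
\[p'_t\leq2w+2e^{-2t}\eta'.\]
We also have $\|w\|_{v,0}\leq\kappa\|w\|_{v',0}\leq\kappa\|w\|_{v',t}\leq3\kappa/2$.

Let $e$ be the component of $w$ in $E(v)$. The slope of $U$ is at most $1/2$ at $v$ and at $\phi_tv$, so
\[\|w\|_{v,t}\leq\tfrac32\|e\|_{v,t}=\tfrac32\|e\|_{v,0}\leq3\|w\|_{v,0}\leq9\kappa/2.\]
Finally $e^{-2t}\eta'\leq\kappa e^{-2t}p_0\leq\kappa p_t$. Hence $p'_t\leq11\kappa p_t$, and symmetrically $p_t\leq11\kappa p'_t$.
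\end{proof}

\subsection{Finitely many classes of ergodic measures}

Let $m$ be an ergodic flow-invariant probability measure. The dimension $k(m)\in\{1,\dots,d\}$ of $E(v)$ is almost everywhere constant. Let $\Ec(m)$ and $\Kc(m)$ be the supports of the images of $\mm$ under $E$ and $K$. They are closed $\Gamma$-invariant subsets of Grassmannians.

\begin{lemma}\label{lem:inclination}
For $\mm$-almost every $v$, every complement $U$ of $K(v)$ satisfies $\Ec(m)\subset\overline{\Gamma U}$. In particular $\overline{\Gamma E(v)}=\Ec(m)$ almost everywhere.
\end{lemma}

\begin{proof}
Let $O$ be an open set meeting $\Ec(m)$, taken from a countable basis. Choose a compact set $D$ of regular vectors, of positive measure, with $E(D)$ relatively compact in $O$. For almost every $v$ there are $t_i\to\infty$ and $\gamma_i\in\Gamma$ with $\gamma_i\phi_{-t_i}v\in D$. The slope of $\gamma_iU$ at this vector tends to $0$ by \eqref{eq:slope}. So $\gamma_iU\in O$ for large $i$.
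\end{proof}

\begin{cor}\label{cor:count}
As $m$ ranges over the ergodic probability measures, $\Ec(m)$ takes at most $2^{d+1}-2$ values.
\end{cor}

\begin{proof}
Let $\Ec(m_1),\dots,\Ec(m_l)$ be distinct, with all $k(m_i)$ equal to $k$. Order them so that $\Ec(m_i)\subset\Ec(m_j)$ implies $i\leq j$. Pick a regular $v_i$ satisfying Lemma~\ref{lem:inclination} for $m_i$. If $E(v_j)$ is a complement of $K(v_i)$, then $\Ec(m_i)\subset\Ec(m_j)$. So the matrix $(K(v_i)\wedge E(v_j))_{i,j}$ of exterior products of Pl\"ucker vectors is triangular, with non-zero diagonal. The Pl\"ucker vectors of the $E(v_j)$ are therefore independent in $\bigwedge^kV$, and $l\leq\binom{d+1}{k}$. Summing over $1\leq k\leq d$ gives the bound.
\end{proof}

\section{Cutting orbits into blocks}\label{sec:blocks}

In this section we translate the entropy of a measure into the entropy of a random element of $\Gamma$.

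Let $m$ be a $\phi_1$-invariant probability measure. A \emph{base} is a compact set $A\subset T^1\Omega$ of positive measure which projects injectively to $T^1M$. We identify it with its projection. Lusin's theorem, applied to a Borel section of $T^1\Omega\to T^1M$, gives bases with $m(A)$ arbitrarily close to $1$. Let $m_A$ be the normalised restriction of $m$ to $A$, and $m^A$ its normalised restriction to $\bigcup_{n\in\Z}\phi_nA$.

Let $T:A\to A$ be the first return map of $\phi_1$ in $T^1M$, and $\tau$ the return time. Choose measurably $g(v)\in\Gamma$ with $\phi_{\tau(v)}v=g(v)Tv$ in $T^1\Omega$. The formulas of Kac and Abramov give
\[\bar\tau:=\int\tau\,dm_A\leq\frac1{m(A)},\qquad h(T)=\bar\tau\,h(m^A).\]

Fix $N\geq1$. Let $v$ have law $m_A$, and let $r$ be independent of $v$ and uniform in $\{N,\dots,2N-1\}$. The \emph{random block} of order $N$ is $b=(\gamma,n)$, where
\[\gamma=g(v)g(Tv)\cdots g(T^{r-1}v),\qquad n=\tau(v)+\dots+\tau(T^{r-1}v).\]
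Its \emph{start} $v$ and its \emph{end} $a=T^rv$ both have law $m_A$, and $\phi_nv=\gamma a$. Note that $n\geq N$, that $\EE n=\bar\tau\,\EE r\leq2N\bar\tau$, and that $|\gamma|-n$ is bounded in terms of $A$. In particular $H(b)$ is finite, by \eqref{eq:jensen}.

\begin{lemma}\label{lem:block}
The random block of order $N$ satisfies $H(b)\geq\log N+h(m^A)\,\EE n$.
\end{lemma}

\begin{proof}
Consider the map $S(v,(r_i)_i)=(T^{r_0}v,(r_{i+1})_i)$ on $A\times\{N,\dots,2N-1\}^\Z$, with the product of $m_A$ and the uniform Bernoulli measure. The tower of height $r_0$ over the Bernoulli shift has entropy $\log N/\EE r$. The map $S$ is induced by the product of $T$ with this tower, on a set of measure $1/\EE r$. Hence
\[h(S)=\log N+h(T)\,\EE r=\log N+h(m^A)\,\EE n.\]
It remains to prove that $h(S)\leq H(b)$. Since $v$ and $n$ determine $r_0$, the entropy $h(S)$ is the supremum of $h(S,\mathcal Q\vee b)$ over the finite partitions $\mathcal Q$ of $A$ with null boundary.

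Fix such a $\mathcal Q$, and $\epsilon>0$. Let $A_\epsilon$ be the set of points of $A$ whose $2\epsilon$-ball in $A$ lies in a single atom of $\mathcal Q$. Let $\mathcal Q_\epsilon$ be the partition formed by $A_\epsilon$ and the traces of the atoms of $\mathcal Q$ on $A\smallsetminus A_\epsilon$. Then $H(\mathcal Q_\epsilon)\to0$ as $\epsilon\to0$. Let $\mathcal R$ be a finite partition of $A$ into sets of diameter less than $\epsilon$.

Suppose that two $S$-orbits have the same first $l$ blocks, and lie in the same atoms of $\mathcal R$ at times $0$ and $l$. By Fact~\ref{fact:crampon}, their $A$-coordinates are $2\epsilon$-close at all intermediate times. If they also have the same $\mathcal Q_\epsilon$-itinerary, then they have the same $\mathcal Q$-itinerary. Thus
\[H\Big(\bigvee_{0\leq i<l}S^{-i}(\mathcal Q\vee b)\Big)\leq lH(b)+lH(\mathcal Q_\epsilon)+2\log\#\mathcal R.\]
Divide by $l$, then let $l\to\infty$ and $\epsilon\to0$.
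\end{proof}

\begin{cor}\label{cor:upper}
Every $\phi_1$-invariant probability measure $m$ satisfies $h(m)\leq\delta$. If equality holds, then for every base and every $N$,
\begin{equation}\label{eq:block}
H(b)\geq\log N+\delta\,\EE n.
\end{equation}
\end{cor}

\begin{proof}
For $s>\delta$, \eqref{eq:jensen} gives $H(b)\leq s\,\EE n+C_s$ with $C_s$ independent of $N$. Letting $N\to\infty$ in Lemma~\ref{lem:block}, we get $h(m^A)\leq\delta$. If $m$ is ergodic for $\phi_1$, then $m^A=m$; the general case follows by ergodic decomposition. If $h(m)=\delta$, then almost all ergodic components have entropy $\delta$, so $h(m^A)=\delta$.
\end{proof}

\section{The product structure of measures of full entropy}\label{sec:product}

In this section we prove that the past of one typical geodesic and the future of another can be joined by a typical geodesic. We call a pair $(v,w)$ of vectors \emph{transverse} if $K(v)\oplus E(w)=V$.

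\begin{prop}\label{prop:product}
Let $m_1,m_2$ be ergodic measures of full entropy, possibly equal, with $\Ec(m_1)=\Ec(m_2)$. Let $m=(m_1+m_2)/2$, and let $Z\subset T^1\Omega$ have full $\mm$-measure. Then for $\mm\otimes\mm$-almost every transverse pair $(v,w)$, there is $u\in Z$ with $F_-(u)=F_-(v)$ and $F_+(u)=F_+(w)$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:product}}

After shrinking $Z$, we may assume that it is Borel and $\Gamma$-invariant, and that each $v\in Z$ is regular with $\overline{\Gamma E(v)}=\Ec(m_1)$. Call a transverse pair \emph{bad} if no suitable $u$ exists. The set of bad pairs is $\Gamma$-invariant, and it is measurable because it is co-analytic. Suppose that it has positive measure.

\paragraph{Step 1: junctions.}
The theorems of Lusin and Egorov provide a base $A\subset Z$, an element $\omega_0\in\Gamma$ and a compact set $\Bc\subset A\times A$ such that:
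\begin{itemize}
\item $\beta:=(m_A\otimes m_A)(\Bc)>0$, and $(a,\omega_0v)$ is bad for all $(a,v)\in\Bc$;
\item $E$ and $K$ are continuous on $A$, and $\theta(t):=\sup_{a\in A}\theta_a(t)$ tends to $0$.
\end{itemize}
For any $(a,v)\in A\times A$ we have $E(a)\in\overline{\Gamma E(v)}$, so some translate of $E(v)$ is a complement of $K(a)$. By compactness there are $L,\epsilon_0>0$ and a Borel map $\omega:A\times A\to\Gamma$, with finitely many values and equal to $\omega_0$ on $\Bc$, such that
\begin{equation}\label{eq:junction}
\dist(U,E(v))\leq\epsilon_0\ \Longrightarrow\ \slope(\omega(a,v)U,a)\leq L.
\end{equation}
Choose $t_0\geq0$ with $L\theta(t_0)\leq1/2$, and set $R=\operatorname{diam}(\pi A)+\log11+2t_0$. Below, $C$ denotes constants that depend only on the objects chosen so far.

For $0<\epsilon<\epsilon_0$, let $D_\epsilon$ be the set of regular $u\in T^1\Omega$ for which there is $(a,v)\in\Bc$ with
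\[\dist(\omega_0^{-1}E(u),E(v))\leq2\epsilon\quad\text{and}\quad\dd(\pi\phi_{-t}u,\pi\phi_{-t}a)\leq R\ \text{ for }0\leq t\leq1/\epsilon.\]
These sets are bounded, and they decrease as $\epsilon$ decreases. Suppose that $u$ lies in all of them. By compactness of $\Bc$ and \eqref{eq:faces}, there is $(a,v)\in\Bc$ with $F_-(u)=F_-(a)$ and $F_+(u)=F_+(\omega_0v)$. As $(a,\omega_0v)$ is bad, $u\notin Z$. Therefore
\begin{equation}\label{eq:rare}
\mm(D_\epsilon)\to0\quad\text{as }\epsilon\to0.
\end{equation}

\paragraph{Step 2: a random product.}
Fix $\epsilon$, then a large $N$, then $l\geq2$. Take $l$ independent copies $b_j=(\gamma_j,n_j)$ of the random block of order $N$, with starts $v_j$ and ends $a_j$. Let $v_{l+1}$ be a fixed point of $A$. For $1\leq j\leq l$, put
\[\omega_j=\omega(a_j,v_{j+1}),\qquad G_j=\gamma_j\omega_j\cdots\gamma_l\omega_l,\qquad U_j=G_jE(v_{l+1}),\]
and put $U_{l+1}=E(v_{l+1})$. We claim that if $N$ is large in terms of $\epsilon$, then for all $j\leq l$,
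\begin{equation}\label{eq:aim}
\slope(\gamma_j^{-1}U_j,a_j)\leq L\quad\text{and}\quad\dist(U_j,E(v_j))\leq\epsilon.
\end{equation}
This follows by downward induction. The second inequality for $j+1$ and \eqref{eq:junction} give the first for $j$. Since $v_j=\gamma_j\phi_{-n_j}a_j$, we then have $\slope(U_j,v_j)\leq L\theta(N)$, which gives the second for $j$.

\paragraph{Step 3: recovering a block from the product.}
Given a subspace $U$, let $\Lc(U)$ be the set of $(\gamma,n)\in\Gamma\times\Z_{>0}$ for which there is $a\in A$ with
\[\gamma\phi_{-n}a\in A\quad\text{and}\quad\slope(\gamma^{-1}U,a)\leq L.\]
Let $\Lc_\epsilon(U)$ be the subset where we require in addition that $\dist(\omega_0^{-1}\gamma^{-1}U,E(v))\leq\epsilon$ for some $v$ with $(a,v)\in\Bc$. We enumerate both sets by increasing $n$, and break ties with a fixed enumeration of $\Gamma$.

Fix $j<l$. By \eqref{eq:aim}, $b_j$ belongs to $\Lc(U_j)$; let $X$ be its position in this list. The event $J=\{(a_j,v_{j+1})\in\Bc\}$ has probability $\beta$. On $J$, the block $b_j$ also belongs to $\Lc_\epsilon(U_j)$; let $X_\epsilon$ be its position there. We now bound $X$ and $X_\epsilon$.

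Let $(\gamma,n)\in\Lc(U_j)$ with $n\leq n_j$. Let $a$ be as in the definition, and put $v'=\gamma\phi_{-n}a\in A$. By \eqref{eq:slope}, the slope of $U_j$ is at most $1/2$ at both $\phi_tv_j$ and $\phi_tv'$ when $t\leq n-t_0$. Lemma~\ref{lem:fellow} then gives
\begin{equation}\label{eq:close}
\dd(\pi\phi_tv_j,\pi\phi_tv')\leq R\qquad(0\leq t\leq n).
\end{equation}
In particular $\gamma o$ is within distance $C$ of $\pi\phi_nv_j$. So there are at most $C$ elements $\gamma$ for each $n$, and
\[\EE X\leq C\,\EE n_j\leq CN.\]

Suppose moreover that $(\gamma,n)\in\Lc_\epsilon(U_j)$, with $a$ chosen accordingly, and put $u=\gamma^{-1}\phi_nv_j$. By \eqref{eq:close}, the backward orbits of $u$ and $a$ stay $R$-close for a time $n$; in particular $u$ lies in a fixed bounded set. The slope of $\gamma^{-1}U_j$ at $u$ is at most $L\theta(n_j-n)$. Hence there is $t_\epsilon\geq1/\epsilon$, independent of $N$ and $l$, such that $u\in D_\epsilon$ whenever $t_\epsilon\leq n\leq n_j-t_\epsilon$. By Kac's formula, the expected number of integers $0\leq n<n_j$ with $\phi_nv_j\in\Gamma D_\epsilon$ is at most $2N\mm(D_\epsilon)/m(A)$. Therefore
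\[\EE[X_\epsilon1_J]\leq C\big(N\mm(D_\epsilon)+t_\epsilon\big).\]

The element $G_j$ determines $U_j$, hence both lists. To recover $b_j$ from it, we only need to know whether $J$ holds, and then $X_\epsilon$ if it does and $X$ if it does not. Apply the second inequality of \eqref{eq:jensen} conditionally on $J$ and on its complement. As $\omega_j$ takes finitely many values, we obtain
\begin{equation}\label{eq:decode}
H(b_j,\omega_j\mid G_j)\leq C+\log N+\beta\log\big(\mm(D_\epsilon)+t_\epsilon/N\big).
\end{equation}

\paragraph{Step 4: the contradiction.}
The blocks are independent, and $G_j$, $b_j$, $\omega_j$ determine $G_{j+1}$. The chain rule gives
\[(l-1)H(b)=H(b_1,\dots,b_{l-1})\leq H(G_1)+\sum_{j<l}H(b_j,\omega_j\mid G_j).\]
By the triangle inequality, $\EE|G_1|\leq l(\EE n+C)$. Bound $H(G_1)$ by \eqref{eq:jensen} and the sum by \eqref{eq:decode}. Divide by $l$, then let $l\to\infty$ and $s\to\delta$. This yields
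\[H(b)\leq\delta\,\EE n+C+\log N+\beta\log\big(\mm(D_\epsilon)+t_\epsilon/N\big).\]
Comparing with \eqref{eq:block}, we find $\mm(D_\epsilon)+t_\epsilon/N\geq e^{-C/\beta}$. Letting $N\to\infty$ contradicts \eqref{eq:rare}, since $C$ does not depend on $\epsilon$.\qed

\subsection{Proof of Theorem~\ref{thm:general}.(2)}

By Corollary~\ref{cor:count}, it is enough to show that two ergodic measures $m_1,m_2$ of full entropy with $\Ec(m_1)=\Ec(m_2)$ are parallel. Let $Z_i$ be the set of vectors whose forward and backward orbits both equidistribute in $T^1M$ towards $m_i$. By Lemma~\ref{lem:inclination}, transverse pairs have positive $\mm_1\otimes\mm_2$-measure. Proposition~\ref{prop:product} thus gives $v\in Z_1$, $w\in Z_2$ and $u\in Z_1\cup Z_2$ with $F_-(u)=F_-(v)$ and $F_+(u)=F_+(w)$.

Suppose that $u\in Z_1$. By \eqref{eq:faces}, the forward orbit of $(u,w)$ stays in the closed set of pairs whose footpoints are at distance at most some $R$. Modulo $\Gamma$, this set projects properly to $T^1M$, so the empirical measures of the orbit are tight. Any accumulation point is flow-invariant, is carried by this set, and has marginals $m_1$ and $m_2$. So $m_1$ and $m_2$ are parallel. If $u\in Z_2$, we use the backward orbit of $(v,u)$ instead.\qed

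\section{The measure of full entropy is unique}\label{sec:unique}

In this section we prove Theorem~\ref{thm:unique}.(1). Throughout, $m$ is an ergodic measure of full entropy.

\subsection{The endpoints are smooth and extremal}

\begin{lemma}\label{lem:allpositive}
If $K\in\Kc(m)$ and $E\in\Ec(m)$ are complementary, then the projection onto $E$ along $K$ is non-negative.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:product} with $Z$ the set of regular vectors. Almost every transverse pair $(v,w)$ has $(K(v),E(w))=(K(u),E(u))$ for some regular $u$, and Lemma~\ref{lem:positive} applies to $u$. The general case follows by continuity.
\end{proof}

\begin{lemma}\label{lem:ab}
Under (a) or (b), we have $k(m)=1$.
\end{lemma}

\begin{proof}
Pick a regular $v=(\eta,\xi)$ with $E=E(v)\in\Ec(m)$ and $K=K(v)\in\Kc(m)$. By Observation~\ref{obs:generic}, any axial element has a conjugate $g$ with $\alpha_g^+(\eta)>0$ and $\alpha_g^-(\xi)>0$. The sequence $K\wedge g^nE$ is non-zero at $n=0$. By the Cayley--Hamilton theorem, it satisfies a linear recurrence that can be run backwards. So it is non-zero for infinitely many $n>0$. For these $n$, the projection $\Pi_n$ onto $g^nE$ along $K$ is non-negative, by Lemma~\ref{lem:allpositive}.

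Let $\psi$ be a non-zero linear form on $E$ which is non-negative on $E\cap\overline\Cc$. The forms $\varphi_n=\psi\circ g^{-n}\circ\Pi_n$ are non-negative, vanish at $\eta$, and satisfy $\varphi_n\circ g^n=\psi$ on $E$. Let $\varphi$ be an accumulation point of $\varphi_n/\|\varphi_n\|$. Since $\varphi(\eta)=0$, the form $\varphi$ is not a multiple of $\alpha_g^+$. As $x_g^+$ is smooth, $\varphi(x_g^+)>0$.

Along a subsequence, $\varphi_n\circ g^n$ therefore converges projectively to $\alpha_g^-$, which is non-zero on $E$. Hence $\psi$ is a multiple of the restriction of $\alpha_g^-$ to $E$. Such forms $\psi$ span $E^*$, so $\dim E=1$.
\end{proof}

\begin{lemma}\label{lem:c}
Under (c), we have $k(m)=1$.
\end{lemma}

\begin{proof}
By \cite{GM}, some $g\in\Gamma$ has $d+1$ eigenvalues of distinct moduli. Let $E$ be the sum of the eigenlines of the $k(m)$ largest ones, and $K$ the sum of the others. The sets $\Ec(m)$ and $\Kc(m)$ are $\Gamma$-invariant, hence Zariski-dense in their Grassmannians. So $\Ec(m)$ contains the graph of a non-zero map $X:E\to K$. It then contains the graphs of the maps $X_n=g^nXg^{-n}$, which tend to $0$. Thus $E\in\Ec(m)$, and similarly $K\in\Kc(m)$. By Lemma~\ref{lem:allpositive}, the cone $F=E\cap\overline\Cc$ is the projection of $\overline\Cc$ along $K$. So it has non-empty interior in $E$.

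Let $K'\in\Kc(m)$ be the graph of a map $Y:K\to E$. For large $n$, project $E$ onto the graph of $X_n$ along $K$, and then back onto $E$ along $K'$. The composition is $\mathrm{id}-YX_n$. By Lemma~\ref{lem:allpositive}, both projections and their inverses preserve non-negativity. So $\mathrm{id}-YX_n$ belongs to the closed group of linear automorphisms of $F$.

Fix an accumulation point $X_\infty$ of $X_n/\|X_n\|$. Then $YX_\infty$ belongs to the Lie algebra of this group. The possible maps $Y$ span $\mathrm{Hom}(K,E)$, by Zariski-density. So there is a non-zero form $\psi$ on $E$ such that the Lie algebra contains $z\mapsto\psi(z)e$ for every $e\in E$. If $\dim E\geq2$, take $e\neq0$ in $\ker\psi$. Then $F$ is preserved by all the maps $z\mapsto z+t\psi(z)e$ with $t\in\R$, so it contains an affine line. This contradicts proper convexity.
\end{proof}

\begin{cor}\label{cor:endpoints}
Under (a), (b) or (c), both endpoints of $\mm$-almost every vector are smooth, extremal and in $\Lp$. In particular, if (c) holds and a measure of full entropy exists, then (b) holds.
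\end{cor}

\begin{proof}
Since $k(m)=1$, the forward endpoint is extremal and the backward endpoint is smooth. The set $\Lp$ is non-empty, and by Observation~\ref{obs:generic} it has a point outside the hyperplane $K(v)$. Lemma~\ref{lem:inclination} gives $\Ec(m)\subset\Lp$. We conclude by applying the same argument to the image of $m$ under time reversal, which also has full entropy.
\end{proof}

We may therefore assume (a) or (b) for the rest of the section.

\subsection{Comparison with the Sullivan measures}

\begin{prop}\label{prop:sullivan}
For any density, $m_\mu$ is proportional to $m$, and $\nu$ has support $\Lp$.
\end{prop}

\begin{proof}
Let $\nu_\pm$ be the measure class of the image of $\mm$ under $\phi_{\pm\infty}$. We first show that $\nu_+\ll\nu$. If not, there is a base $A$ whose set $P$ of forward endpoints is $\nu$-null and consists of extremal points. Let $\Gamma_n=\{\gamma:\phi_nA\cap\gamma A\neq\emptyset\}$, and fix $R$ as in Fact~\ref{fact:shadow}.

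If $\zeta\in\mathcal O_R(\gamma)$ with $\gamma\in\Gamma_n$, then the point at distance $n$ on $[o,\zeta)$ is at bounded distance from $\gamma o$. So for each $n$ these shadows overlap with multiplicity bounded independently of $n$. Moreover, by Fact~\ref{fact:crampon}, the ray $[o,\zeta)$ stays at bounded distance from the ray of a vector of $A$ up to time $n$. By \eqref{eq:faces} and extremality, all the limits of such points $\zeta$ as $n\to\infty$ lie in the compact set $P$. So the $\nu$-measure of the union of these shadows tends to $0$.

Fact~\ref{fact:shadow} now gives $\#\Gamma_n\leq\epsilon_ne^{\delta n}$, for some sequence $\epsilon_n$ decreasing to $0$. The random block of order $N$ then satisfies
\[H(b)\leq H(n)+\EE\log\#\Gamma_n\leq1+\log(2N\bar\tau)+\delta\,\EE n+\log\epsilon_N.\]
For large $N$ this contradicts \eqref{eq:block}.

Thus $\nu_+\ll\nu$ for every density. Conversely, a $\nu_+$-null Borel set lies in a $\Gamma$-invariant one. If the latter had positive $\nu$-measure, restricting to it would give a density singular to $\nu_+$. So $\nu$ is equivalent to $\nu_+$, and likewise to $\nu_-$. Its support is closed, $\Gamma$-invariant and contained in $\Lp$, so it equals $\Lp$.

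When $\phi_{-\infty}v$ is smooth and $\phi_\infty w$ is extremal, the pair $(v,w)$ is transverse exactly when the segment between these two points meets $\Omega$. Let $Z$ be a flow-invariant set of full $\mm$-measure. By Proposition~\ref{prop:product} and Corollary~\ref{cor:endpoints}, $\nu\otimes\nu$-almost every line of $\Omega$ lies in $Z$. So $m_\mu$ vanishes on flow-invariant $m$-null sets.

For any $m$-null Borel set, the union of the orbits that spend a positive time in it is flow-invariant and $m$-null. By Fubini's theorem, $m_\mu\ll m$. The Radon--Nikodym derivative is flow-invariant, hence constant, and it is non-zero by Fact~\ref{fact:shadow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}.(1)}

By Corollary~\ref{cor:upper}, almost every ergodic component of a measure of full entropy has full entropy. Fix a density. By Proposition~\ref{prop:sullivan}, each such component is the normalisation of $m_\mu$. This proves uniqueness, and shows that the support is $\bip$.

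To prove mixing, let $f$ be a function as in Fact~\ref{fact:coudene}. The periods of $t\mapsto f(\phi_tv)$, seen as a function defined almost everywhere, form a closed subgroup of $\R$. By ergodicity it is the same subgroup $P$ for almost every $v$. Almost every point is smooth for $\nu$, so by Fubini's theorem and Fact~\ref{fact:cross}, $P$ contains the cross-ratio of $\mu_o^{\otimes4}$-almost every admissible quadruple. By continuity, it contains the cross-ratio of every admissible quadruple in the support of $\mu_o$.

Let $g$ be axial. The points $x_g^\pm$ are smooth and lie in $\Lp$, so they belong to the support of $\mu_o$. By Observation~\ref{obs:generic}, this support contains a point $\zeta$ that projects outside $\ker\alpha_g^+\cup\ker\alpha_g^-$. The quadruple $(x_g^+,x_g^-,\zeta,g\zeta)$ is admissible, so $2\ell(g)\in P$. By Fact~\ref{fact:axial}, $P=\R$. Hence $f$ is flow-invariant, and so constant. Fact~\ref{fact:coudene} shows that $m$ is mixing.\qed

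\section{Measures with large entropy}\label{sec:existence}

In this section we prove the remaining assertions, all of which are lower bounds on entropy.

\subsection{Finite Sullivan measures}

\begin{prop}\label{prop:finite}
Assume (a) or (b). If $m_\mu$ is finite, then its normalisation $m$ has full entropy.
\end{prop}

\begin{proof}
Let $A$ be a base and take $R$ large in terms of $A$. For $n\geq1$, the vectors of $A\cap\gamma\phi_{-n}A$ have their forward endpoints in $\mathcal O_R^+(\gamma)$. Their Gromov products and their time coordinates are bounded. By Fact~\ref{fact:shadow}, this set has measure at most $Ce^{-\delta n}$.

The partition of $A$ according to $(g,\tau)$ has finite entropy, by \eqref{eq:jensen}. Each atom of the join of its first $r$ iterates under $T$ lies in a set $A\cap\gamma\phi_{-n}A$, where $n$ is the $r$-th return time. So this join has entropy at least $\delta r\bar\tau-C'$. Thus $h(T)\geq\delta\bar\tau$, and $h(m^A)\geq\delta$. Letting $m(A)\to1$ gives $h(m)\geq\delta$, and Corollary~\ref{cor:upper} gives equality.
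\end{proof}

\subsection{The variational principle}

We use a Schottky construction in the manner of Abels--Margulis--Soifer \cite{AMS}.

\begin{prop}\label{prop:variational}
Assume (a) or (b). For every $\delta'<\delta$, some flow-invariant probability measure has entropy at least $\delta'$.
\end{prop}

\begin{proof}
Fix an axial $g$, write $x^\pm=x_g^\pm$ and $\alpha^\pm=\alpha_g^\pm$, and take $o$ on the axis of $g$. The closed geodesic of $g$ settles the case $\delta'\leq0$, so assume that $\delta'>0$.

Let $Q,Q'$ be non-zero non-negative endomorphisms. Observation~\ref{obs:generic} gives $\omega'\in\Gamma$ with $Q\omega'x^+\neq0$ and $\alpha^+\circ\omega'^{-1}Q'\neq0$. It then gives $\omega\in\Gamma$ with
\[\alpha^-(\omega Q\omega'x^+)>0\quad\text{and}\quad\alpha^+(\omega'^{-1}Q'\omega^{-1}x^-)>0.\]
The pairs $(Q,Q')$ of norm one form a compact set. So there is $c>0$ such that each $\gamma\in\Gamma$ has a modification $\gamma'=\omega\gamma\omega'$, with $\omega,\omega'$ in a fixed finite set, satisfying
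\[\alpha^-(\gamma'x^+)\geq c\|\gamma'\|\quad\text{and}\quad\alpha^+(\gamma'^{-1}x^-)\geq c\|\gamma'^{-1}\|.\]

Choose compact neighbourhoods $W_\pm$ of $x^\pm$ in $\overline\Omega$, disjoint from $\ker\alpha^\mp$, such that every segment from $W_-$ to $W_+$ meets $B_\Omega(o,1)$. Put $s=g^q\gamma'g^q$. As $q\to\infty$, the maps $s^{\pm1}$ converge projectively to $\alpha^\mp(\cdot)x^\pm$, uniformly in $\gamma$. Fix $q$ so large that $s^{\pm1}$ always maps $W_\pm\cup\{o\}$ into $W_\pm$ and is $\frac12$-Lipschitz on $W_\pm$ for the angular metric.

The map $\gamma\mapsto s$ is boundedly many-to-one and changes $|\gamma|$ by a bounded amount. So we can find an arbitrarily large $R$, and a finite set $\Sigma$ of such elements, with $\log\#\Sigma\geq\delta'(R+3)$ and $\big||s|-R\big|\leq1$ for all $s\in\Sigma$. We may also require that $\dd(s^{\pm1}o,s'^{\pm1}o)>6$ for distinct $s,s'\in\Sigma$ and both signs.

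To $\mathbf s=(s_i)_i\in\Sigma^\Z$ associate
\[\xi=\lim_{n\to\infty}s_0\cdots s_nx^+\in W_+,\qquad\eta=\lim_{n\to\infty}s_{-1}^{-1}\cdots s_{-n}^{-1}x^-\in W_-.\]
Choose measurably a vector $v(\mathbf s)$ on the line from $\eta$ to $\xi$, with footpoint in $B_\Omega(o,1)$. The ray $[o,\xi)$ meets $B_\Omega(s_0o,1)$, because $s_0^{-1}o\in W_-$ and $s_0^{-1}\xi\in W_+$. By the separation of $\Sigma$, this property determines $s_0$. By induction, and by the same argument for $\eta$, the pair $(\eta,\xi)$ determines $\mathbf s$.

Let $\sigma$ be the shift. The line of $\sigma\mathbf s$ is $s_0^{-1}(\eta,\xi)$. So $s_0v(\sigma\mathbf s)=\phi_tv(\mathbf s)$ for some $t=t(\mathbf s)$ with $\big||t|-R\big|\leq3$. For large $R$ this time is positive, since the forward ray of $v(\mathbf s)$ follows $[o,\xi)$. We obtain a flow-equivariant map from the suspension of $\sigma$ with roof function $t$ to $T^1M$. It is countable-to-one, so it preserves entropy. By Abramov's formula, the uniform Bernoulli measure yields a measure of entropy at least $\log\#\Sigma/(R+3)\geq\delta'$.
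\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}.(2)]
The supremum is $\delta$ by Corollary~\ref{cor:upper} and Proposition~\ref{prop:variational}. The criterion for it to be attained follows from Propositions~\ref{prop:sullivan} and \ref{prop:finite}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}.(1)}

The upper bound is Corollary~\ref{cor:upper}. Suppose that $\Gamma$ is infinite and acts cocompactly on a closed convex set $\Omega_0\subset\Omega$, and take $o\in\Omega_0$. Then $\Gamma$ is finitely generated. Passing to a finite-index subgroup changes neither $\delta$ nor the entropies of invariant measures. So by Selberg's lemma we may assume that $\Gamma$ is torsion-free.

For $n$ in a sequence tending to infinity, there are at least $e^{(\delta-o(1))n}$ points $\gamma o$ with $n+1\leq|\gamma|\leq n+2$ and with mutual distances at least $4$. Consider the unit vectors at $o$ that point towards them. Their geodesics stay in $\Omega_0$ up to time $n+1$, and are then at mutual distances at least $2$. The injectivity radius is bounded below on $\Omega_0/\Gamma$. So in $T^1M$ these vectors form an $(n+1,\epsilon)$-separated set for $\phi_1$, with $\epsilon>0$ independent of $n$, and their orbit segments stay in a fixed compact set.

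Misiurewicz's lemma \cite[Lem.\,4.5.2]{KH} concerns separated sets at a fixed scale for a homeomorphism of a compact metric space. It says that the averages of their empirical measures accumulate on an invariant measure whose entropy is at least their exponential growth rate. Applied in the one-point compactification of $T^1M$, it gives a compactly supported $\phi_1$-invariant probability measure on $T^1M$ with entropy at least $\delta$. Its average under $(\phi_t)_{0\leq t\leq1}$ is flow-invariant and has full entropy.\qed

\end{document}
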